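# GRAPHS WITH NO SIDORENKO ORIENTATION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** An oriented graph is Sidorenko in tournaments if its density is asymptotically least in a random tournament, and anti-Sidorenko if its density is greatest there. Complete graphs, trees and even cycles all have Sidorenko orientations. We show that not every graph does. A cycle of length 127 with three suitably placed triangles has no Sidorenko orientation and no anti-Sidorenko orientation. The same is true of some outerplanar graphs with maximum degree three and arbitrarily large girth, and of some graphs whose girth, connectivity and chromatic number are all arbitrarily large. The proofs write the deviation from the random density as a trace and control its complex phase for all orientations at once.

Keywords: tournament, homomorphism density, Sidorenko property, orientation, girth

Subject classification: Primary: 05C20; Secondary: 05C35, 05C50.

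## 1. Introduction

Let $D$ be an oriented graph with $v(D)$ vertices and $e(D)$ edges, and let $T$ be a tournament. Write $t(D,T)$ for the probability that a uniformly random map from the vertices of $D$ to those of $T$ preserves every directed edge. In a large random tournament this is close to $2^{-e(D)}$, and for many $D$ that value is extremal. It is the asymptotic minimum for transitive tournaments [2]. It is the maximum for directed paths [13] and for directed cycles whose length is not divisible by four [5]. The oriented graphs for which it is both are classified in [16]. Fox, Himwich, Mani and Zhou [3] introduced the following terms, from which we drop the prefix "tournament".

**Definition 1.** *An oriented graph $D$ is* Sidorenko *if $t(D,T)\ge(1-o(1))2^{-e(D)}$ as the order of the tournament $T$ tends to infinity. It is* anti-Sidorenko *if $t(D,T)\le 2^{-e(D)}$ for every tournament $T$.*

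The same paper began the study of which undirected graphs can be oriented so as to have these properties. For the anti-Sidorenko property there is a counting obstruction: a graph on $k$ vertices with such an orientation has at most $k\log_2k$ edges [3]. Every tree is conjectured in [3] to have one, and special cases are proved in [1, 3, 6]. He, Mani, Nie, Tung and Wei [6] ask which graphs have an anti-Sidorenko orientation, and construct a sparse graph that does not.

For the Sidorenko property the known results are positive. Complete graphs have a Sidorenko orientation [2]. So does every bipartite graph satisfying the asymmetric form of Sidorenko's inequality, and having such an orientation is preserved on adding a vertex adjacent to all others [3]. This leaves the question whether every graph has a Sidorenko orientation, which to our knowledge has remained open. The recently announced counterexample to Sidorenko's conjecture [12] does not decide it, since here the host must be a tournament and all $2^{e(G)}$ orientations of $G$ must be excluded. We show that the answer is no.

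A *weighted tournament* on a finite set $\Omega$ is a function $W:\Omega^2\to[0,1]$ with $W(x,y)+W(y,x)=1$ for all $x,y$. It is *regular* if each of its rows has mean $1/2$. Put
$$t(D,W)=\mathbf E\prod_{u\to v\text{ in }D}W(X_u,X_v),$$
where the $X_v$ are independent and uniform on $\Omega$.

**Definition 2.** *A graph $G$ is* $\epsilon$-indefinite *if for every orientation $D$ of $G$ there are regular weighted tournaments $W_-$ and $W_+$ with $|2W_\pm-1|\le\epsilon$ everywhere and*
$$t(D,W_-)<2^{-e(G)}<t(D,W_+).$$
*It is* indefinite *if this holds with $\epsilon=1$.*

An indefinite graph has neither a Sidorenko nor an anti-Sidorenko orientation. To see this, replace each point of $\Omega$ by $m$ vertices and orient all pairs independently with the probabilities given by $W$. The expected density of $D$ tends to $t(D,W)$ as $m\to\infty$. Some outcome is at most the expectation, and some outcome is at least the expectation.

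Let $G_n$ consist of a cycle $v_0v_1\cdots v_{n-1}$ and three further vertices, adjacent respectively to the two ends of the edges $v_0v_1$, $v_2v_3$ and $v_5v_6$.

**Theorem 1.** *For every odd $n\ge127$ the graph $G_n$ is indefinite. In particular, there is a graph with $130$ vertices and $133$ edges that has no Sidorenko orientation and no anti-Sidorenko orientation.*

**Remarks:**

1. A single pair of weighted tournaments serves for all these $n$ and all orientations. We have not tried to minimize $n$.

2. An oriented graph whose density forces a tournament to be quasirandom must be Sidorenko or anti-Sidorenko [3]. Hence no orientation of an indefinite graph is forcing.

The proof of Theorem 1 relies on the triangles, and its hosts are far from constant in the supremum norm. A different argument dispenses with both features.

**Theorem 2.** *For every $g$ and every $\epsilon\in(0,1]$ there is an $\epsilon$-indefinite graph $G$ that is outerplanar and $2$-connected, has maximum degree three and girth at least $g$, and satisfies $e(G)\le(1+\epsilon)v(G)$.*

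Thus the conjecture on trees, which we do not settle here, cannot be extended to outerplanar graphs of any prescribed girth. The freedom to choose $\epsilon$ also yields examples of a very different shape.

**Theorem 3.** *For every $k$ there is an indefinite graph that is $k$-connected and has girth and chromatic number at least $k$.*

Section 2 expresses the relevant densities as traces. Theorems 1 and 2 are proved in Sections 3 and 4. Section 5 proves Theorem 3 and shows that the graphs of Theorems 1 and 2 acquire a Sidorenko orientation when suitable edges are added.

## 2. Densities of necklaces

We expand around the constant $1/2$, as in the work on cycles and paths in [4, 5, 6] and on undirected graphs in [10]. Regular hosts are also the setting of [8].

A *kernel* is a function $A$ on $\Omega^2$. It acts on functions by $(Af)(x)=\mathbf E_yA(x,y)f(y)$. Products and powers of kernels are those of the operators, while $A\circ B$ denotes the pointwise product. We write $\|A\|$ for the operator norm and $\|A\|_2=(\mathbf E|A(x,y)|^2)^{1/2}$ for the Hilbert–Schmidt norm. The trace is $\operatorname{tr}A=\mathbf E_xA(x,x)$, and $J$ is the constant kernel $1$. Inner products are linear in the second argument.

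If $W$ is a regular weighted tournament, then $U=2W-1$ is real and antisymmetric, $|U|\le1$, and $UJ=JU=0$. Conversely, every such $U$ comes from a regular weighted tournament.

For even $b\ge2$, a *$b$-bead* is an edge together with a path of length $b$ joining its ends. A *necklace of length $n$* is obtained from an $n$-cycle by turning some of its edges into beads, using new vertices for each added path. We call the $n$ plain edges and beads, taken in cyclic order, its *links*.

**Lemma 4.** *Let $D$ be an orientation of a necklace of length $n$. There are signs $\sigma_j,\tau_j\in\{\pm1\}$, depending only on $D$, such that for every regular $W$, with $U=2W-1$,*
$$2^{e(D)}t(D,W)=1+\operatorname{tr}(B_1B_2\cdots B_n).\tag{1}$$
*Here $B_j=\sigma_jU$ if the $j$th link is a plain edge, and*
$$B_j=\sigma_jU+\tau_jU^b+\sigma_j\tau_j\,U\circ U^b\tag{2}$$
*if it is a $b$-bead.*

**Proof:** After multiplication by $2$, an edge contributes the kernel $J+U$ or $J-U$, according to its direction. Since $UJ=JU=0$, averaging over the inner vertices of a path of length $b$ gives $J+\tau U^b$, where $\tau$ is the product of the signs along the path. A bead therefore contributes $(J+\sigma U)\circ(J+\tau U^b)$. In either case the $j$th link contributes $J+B_j$.

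As $b$ is even, $U^b$ is symmetric and $U^{b+1}$ is antisymmetric. Hence
$$\mathbf E_y\,U(x,y)U^b(x,y)=U^{b+1}(x,x)=0 .$$
So the antisymmetric kernel $U\circ U^b$ has zero row and column means, and $B_jJ=JB_j=0$ for every $j$. It follows that
$$2^{e(D)}t(D,W)=\operatorname{tr}\prod_j(J+B_j)=\operatorname{tr}J+\operatorname{tr}\prod_jB_j .\qquad\Box$$

Our hosts will be specified by their Fourier coefficients. Let $\Omega=\{1,\dots,m\}\times\Gamma$, where $\Gamma$ is a finite abelian group. Given an $m\times m$ matrix $A_\chi$ for each character $\chi$ of $\Gamma$, the kernel with *blocks* $A_\chi$ is
$$A\big((x,g),(y,h)\big)=m\sum_\chi A_\chi(x,y)\,\chi(g-h).\tag{3}$$
It sends the function $f(x)\chi(g)$ to $(A_\chi f)(x)\chi(g)$. Consequently
$$(AB)_\chi=A_\chi B_\chi,\qquad \operatorname{tr}A=\sum_\chi\operatorname{tr}A_\chi,\qquad (A\circ B)_\chi=m\sum_{\chi_1\chi_2=\chi}A_{\chi_1}\circ B_{\chi_2}.\tag{4}$$
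Suppose that each $U_\chi$ is skew-Hermitian, that $U_{\bar\chi}$ is the entrywise conjugate of $U_\chi$, and that the block of the trivial character is zero. Then $U$ is real and antisymmetric with $UJ=JU=0$. It defines a regular weighted tournament provided $|U|\le1$.

**Remark:** Suppose a necklace has a reflection fixing two vertices of its cycle. Under a mirror-symmetric orientation the trace in (1) has the form $\operatorname{tr}(MM^{*})\ge0$, so the necklace is not indefinite. This is why our beads are placed asymmetrically.

## 3. Odd cycles with three triangles

**Proof of Theorem 1:** The graph $G_n$ is a necklace. In cyclic order it consists of a $2$-bead, one edge, a $2$-bead, two edges, a $2$-bead, and $\ell=n-6\ge121$ edges.

We construct $U$ so that $U\circ U^2$ is comparable in norm to $U$ while $U^2$ is far smaller. The sign of the trace in (1) will then be decided by the term that takes $U\circ U^2$ from all three beads. The use of kernels on $\mathbb Z_2^d$ to make a larger subgraph outweigh the cycles goes back to Thomason [14]; see also [7].

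Put $a=2^{-39}$ and $d=a^{-2}$, and let $\beta$ be $1/8$ or $-1/8$. Take $m=3$ and $\Gamma=\mathbb Z_3\times\mathbb Z_2^d$. The characters are indexed by pairs $(k,S)$ with $k\in\{0,1,-1\}$ and $S\subseteq\{1,\dots,d\}$. Define
$$H=\begin{pmatrix}1&0&0\\0&1/2&0\\0&0&-1/2\end{pmatrix},\qquad A=\begin{pmatrix}0&i&-i\\-i&0&i\\i&-i&0\end{pmatrix}.$$
Both matrices are Hermitian, and $\|A\|=\sqrt3$. All off-diagonal entries of $A^2$ equal $-1$, so
$$\overline{A\circ A^2}=-\overline A=A.\tag{5}$$
For $|S|$ odd let $\mu_S=\frac12(-1)^{(|S|-1)/2}a^{|S|}$. Set
$$U_{(1,\emptyset)}=iaH,\qquad U_{(1,S)}=i\beta\mu_SA\quad(|S|\text{ odd}),\qquad U_{(-1,S)}=\overline{U_{(1,S)}},$$
and let all other blocks vanish.

If $\chi_1,\dots,\chi_d$ are the coordinate characters of $\mathbb Z_2^d$, then
$$\Big|\sum_{|S|\text{ odd}}\mu_S\prod_{j\in S}\chi_j\Big|=\frac12\Big|\operatorname{Im}\prod_{j=1}^d(1+ia\chi_j)\Big|\le\frac12(1+a^2)^{d/2}\le\frac{\sqrt e}2<1 .$$
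By (3) this gives $|U|\le6(a+1/8)<1$. So $W=(1+U)/2$ is a regular weighted tournament.

The eigenvalues of $U$ can be read from the blocks. The numbers $\pm ia$ are simple eigenvalues, and all others have modulus at most $a/2$. The unit eigenvector $\phi$ for $ia$ corresponds to the first basis vector $e_1$ in the block $(1,\emptyset)$, and $\bar\phi$ is the eigenvector for $-ia$.

Fix an orientation $D$ of $G_n$, and number the three beads $1,2,3$. By Lemma 4,
$$2^{e(D)}t(D,W)-1=\pm\operatorname{tr}(CU^\ell),\qquad C=B_1\,U\,B_2\,U^2B_3,$$
where $B_j$ is given by (2) with $b=2$. Throughout this proof, an unspecified sign depends on $D$ but not on $\beta$.

*Reduction to the leading eigenvalues.* We have
$$\|U\circ U^2\|\le\|U\circ U^2\|_2\le\|U^2\|_2\le\|U\|\,\|U\|_2\le a .$$
Thus $\|B_j\|\le3a$ and $\|C\|\le27a^6$. Compute the trace in an orthonormal basis of eigenvectors of $U$. The squared moduli of the eigenvalues sum to $\|U\|_2^2\le1$. So the eigenvalues other than $\pm ia$ contribute at most
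$$27a^6(a/2)^{\ell-2}=108\cdot2^{78-\ell}a^n<2^{-36}a^n$$
in absolute value. Since $C$ is real,
$$\Big|\operatorname{tr}(CU^\ell)-2\operatorname{Re}\big((ia)^\ell\langle\phi,C\phi\rangle\big)\Big|<2^{-36}a^n.\tag{6}$$

*The leading block.* Two characters with nonzero blocks have product $(1,\emptyset)$ only if both equal $(-1,S)$ for the same $S$. By (4) and (5),
$$(U\circ U^2)_{(1,\emptyset)}=3\sum_S\overline{U_{(1,S)}\circ U_{(1,S)}^2}=3i\,(a^3H^3+\beta^3\kappa A),$$
where
$$\kappa=\sum_{|S|\text{ odd}}\mu_S^3=\frac18\Big(da^3-\binom d3a^9+\binom d5a^{15}-\cdots\Big).$$
The terms in parentheses decrease in size. The first is $a$ and the second is at most $a^3/6$, so $a/9\le\kappa\le a/8$. The number $\delta=3\beta^3\kappa/a$ therefore has the sign of $\beta$ and satisfies
$$2^{-11}\le|\delta|\le2^{-10}.$$
The block of $B_j$ at $(1,\emptyset)$ is
$$\sigma_j\,ia\,(H+\tau_j\delta A+E_j),\qquad E_j=i\sigma_j\tau_jaH^2+3\tau_ja^2H^3 .$$
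Here $\|E_j\|\le2a$ and $\|H+\tau_j\delta A\|\le1.01$. It follows that $\langle\phi,C\phi\rangle=\pm(ia)^6z$, where $|z-z_0|\le7a<2^{-36}$ and
$$z_0=\big\langle e_1,\,(H+\tau_1\delta A)\,H\,(H+\tau_2\delta A)\,H^2\,(H+\tau_3\delta A)\,e_1\big\rangle .$$

Expand $z_0$ in powers of $\delta$. Since $He_1=e_1$ and the matrices $A$ and $AH^rA$ are Hermitian, every term with at most two factors $A$ is real. The remaining term is $\tau_1\tau_2\tau_3\delta^3$ times
$$(AHAH^2A)_{11}=i^3\cdot\tfrac12\cdot\tfrac14+(-i)^3\cdot\big(-\tfrac12\big)\cdot\tfrac14=-\tfrac i4 .$$
Hence $\operatorname{Im}z_0=-\tau_1\tau_2\tau_3\delta^3/4$, which has modulus at least $2^{-35}$. So $|\operatorname{Im}z|>2^{-36}$, and $\operatorname{Im}z$ has the sign of $-\tau_1\tau_2\tau_3\beta$.

Finally, $n$ is odd, so $\operatorname{Re}(i^nz)=\pm\operatorname{Im}z$. By (6),
$$a^{-n}\big(2^{e(D)}t(D,W)-1\big)=\pm2\operatorname{Im}z+\eta,\qquad|\eta|<2^{-36}.$$
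The right side is nonzero and changes sign with $\beta$. One value of $\beta$ therefore gives $W_-$ and the other gives $W_+$. $\Box$

## 4. Necklaces of large girth

With long beads the terms $U\circ U^b$ are too small to decide the sign directly. We instead repeat a pattern of two beads many times. Each copy multiplies the leading part of the trace by a complex number close to $1$. The orientation controls the signs of several terms in the argument of this number and can make them cancel between copies. We find a fourth-order term whose sign it does not control.

**Proof of Theorem 2:** Fix an even $b\ge\max(g,6)$. A *cell* consists of a $b$-bead, one edge and a $(b+2)$-bead, in that order. Let $G$ be the necklace formed by $L$ cells, each followed by $\ell$ plain edges. Its length is $n=L(\ell+3)$.

The beads are vertex-disjoint, so $G$ is a cycle with $2L$ disjoint noncrossing chords. Thus $G$ is outerplanar and $2$-connected, its maximum degree is three, and $e(G)=v(G)+2L$. For fixed $L$ and large $\ell$, its girth is $b+1$ and $e(G)\le(1+\epsilon)v(G)$. It remains to choose $L$ and $\ell$ so that $G$ is $\epsilon$-indefinite.

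*The hosts.* Take $m=2$ and $\Gamma=\mathbb Z_6$, with characters indexed by $k\in\mathbb Z_6$. Let
$$Q=\begin{pmatrix}3/4&1/4\\1/4&3/4\end{pmatrix},\qquad N=\begin{pmatrix}1&i\\-i&-1\end{pmatrix},\qquad f_\pm=\frac1{\sqrt2}\begin{pmatrix}1\\ \pm1\end{pmatrix}.$$
Then $Qf_+=f_+$, $Qf_-=\frac12f_-$ and $N^2=2I$. For $0<\lambda\le\epsilon/5$ and $0\le s\le1/2$, set
$$U_1=i\lambda Q,\qquad U_2=i\lambda sN,\qquad U_{-k}=\overline{U_k},\qquad U_0=U_3=0 .$$
By (3), $|U|\le4\lambda(3/4+s)\le\epsilon$. Let $W_s=(1+U)/2$; the value of $\lambda$ will be fixed below.

*The factor of one cell.* The only way to write $1$ in $\mathbb Z_6$ as a sum of two elements of $\{\pm1,\pm2\}$ is $2+(-1)$, in either order. So (4) gives
$$(U\circ U^b)_1=2\big(U_2\circ U_{-1}^b+U_{-1}\circ U_2^b\big)=2(i\lambda)^{b+1}\Big(s\,N\circ Q^b-\tfrac34\,2^{b/2}s^bI\Big).$$
By (2), the block at $k=1$ of a $b$-bead is therefore $\pm i\lambda M_b$, where
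$$M_b=Q+i\xi\lambda^{b-1}Q^b+2\rho\lambda^b\Big(s\,N\circ Q^b-\tfrac34\,2^{b/2}s^bI\Big).$$
The signs $\xi,\rho\in\{\pm1\}$ are determined by the orientation of the bead. The same formula holds for the $(b+2)$-bead, with $b+2$ in place of $b$ and with signs $\xi',\rho'$.

The matrix $Q^b$ has diagonal entries $x_b=(1+2^{-b})/2$ and off-diagonal entries $y_b=(1-2^{-b})/2$. Writing $r_b=x_b+iy_b$, we find
$$(N\circ Q^b)f_+=r_bf_-,\qquad(N\circ Q^b)f_-=\overline{r_b}\,f_+ .$$
The block of a cell at $k=1$ is $\pm(i\lambda)^3M_bQM_{b+2}$. Define
$$z(s)=\langle f_+,M_bQM_{b+2}f_+\rangle .$$
There are sixteen possible polynomials $z$, one for each choice of $\xi,\rho,\xi',\rho'$. The formulas above give
$$z(s)=Z(s)Z'(s)+2\rho\rho'\lambda^{2b+2}c\,s^2,\qquad c=\overline{r_b}\,r_{b+2},\tag{7}$$
where
$$Z(s)=1+i\xi\lambda^{b-1}-\tfrac32\rho\,2^{b/2}\lambda^bs^b$$
and $Z'(s)$ is the same expression with $b+2,\xi',\rho'$.

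The arguments of $r_b$ and $r_{b+2}$ lie in $(0,\pi/4)$, and the second is the larger. Hence $0<\arg c<\pi/4$, and
$$\operatorname{Im}c^2>0.\tag{8}$$

Since $b\ge6$, we have $Z(s)Z'(s)=z(0)+O(s^6)$ as $s\to0$, and $z(0)\neq0$. Put $w=2\rho\rho'\lambda^{2b+2}c/z(0)$. Then (7) gives
$$\log z(s)=\log z(0)+ws^2-\tfrac12w^2s^4+O(s^6).$$
Thus a continuous argument $\theta(s)$ of $z(s)$ satisfies
$$\theta^{(4)}(0)=-12\operatorname{Im}w^2=-48\,\lambda^{4b+4}\operatorname{Im}\frac{c^2}{z(0)^2}.\tag{9}$$
The signs $\rho,\rho'$ have disappeared. Moreover $z(0)=(1+i\xi\lambda^{b-1})(1+i\xi'\lambda^{b+1})$ tends to $1$ as $\lambda\to0$. By (8) we may fix $\lambda\in(0,\epsilon/5]$ so that (9) is negative for all sixteen choices of signs. By continuity there are $s_0\in(0,1/2]$ and $\gamma>0$ such that, for all sixteen choices,
$$|z(s)|\ge\tfrac12\quad\text{and}\quad\theta^{(4)}(s)\le-\gamma\qquad(0\le s\le s_0).\tag{10}$$

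*The choice of $L$.* Put $h=s_0/4$ and fix $L\ge16\pi/(\gamma h^4)$. Given an orientation $D$ of $G$, let $z_1,\dots,z_L$ be the polynomials of its cells, and let $\Theta=\theta_1+\dots+\theta_L$ be the sum of their arguments. By (10) and the mean value theorem for fourth differences,
$$\Theta(0)-4\Theta(h)+6\Theta(2h)-4\Theta(3h)+\Theta(4h)\le-L\gamma h^4\le-16\pi .$$
The left side is at least $-8(\max\Theta-\min\Theta)$, the extrema being taken over $[0,s_0]$. So for every orientation, the values of $\Theta$ on $[0,s_0]$ fill an interval of length at least $2\pi$.

*The choice of $\ell$.* Evaluate (1) block by block, and let $\ell\to\infty$ with $\lambda$ and $L$ fixed. The blocks $k=0,3$ contribute nothing, because $U$ vanishes there. The blocks $k=\pm2$ contribute $o(\lambda^n)$, because $\|U_{\pm2}\|\le\lambda/\sqrt2$ and the factors coming from the cells are bounded independently of $\ell$. In the block $k=1$, the matrix $Q^\ell$ tends to the orthogonal projection onto $f_+$. That block therefore contributes $\pm(i\lambda)^n(z_1\cdots z_L+o(1))$, and the block $k=-1$ contributes the complex conjugate. Altogether,
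$$\lambda^{-n}\big(2^{e(G)}t(D,W_s)-1\big)=\pm2\,|z_1(s)\cdots z_L(s)|\,\cos\Big(\Theta(s)+\frac{n\pi}2\Big)+o(1).\tag{11}$$
The sign does not depend on $s$, and the error is uniform in $s$ and $D$.

Take $\ell$ so large that the error is less than $2^{-L}$. For each $D$ the cosine takes both values $1$ and $-1$ on $[0,s_0]$. By (10), its coefficient has modulus at least $2^{1-L}$. So the left side of (11) takes both signs, and $G$ is $\epsilon$-indefinite. $\Box$

## 5. Other graphs

We use the following theorem of Lubotzky, Phillips and Sarnak [11]. Let $p\equiv1\pmod4$ be prime. For every sufficiently large prime $q\equiv1\pmod{4p}$ there is a connected $(p+1)$-regular Cayley graph $X^{p,q}$ on $q(q^2-1)/2$ vertices, with girth at least $2\log_pq$ and chromatic number at least $(p+1)/(2\sqrt p)$. We also use the fact that a finite connected vertex-transitive graph of degree $r$ has connectivity at least $2r/3$ [15].

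**Proof of Theorem 3:** Fix a prime $p\equiv1\pmod 4$ with $(p+1)/(2\sqrt p)\ge k$. Put $\Delta=p+4$ and $\epsilon=\Delta^{-10}$. By Theorem 2 there is an $\epsilon$-indefinite graph $G_0$ of girth at least $k$. It has finitely many orientations. So there is an $\eta>0$ such that each orientation $D_0$ has hosts $W_\pm$ as in Definition 2 with
$$2^{e(G_0)}t(D_0,W_-)\le1-\eta,\qquad 2^{e(G_0)}t(D_0,W_+)\ge1+\eta.\tag{12}$$

Let $X=X^{p,q}$ with $q$ large, and let $h$ be its girth. Then $X$ has at least $p^{\lfloor(h-1)/2\rfloor}$ vertices, while a ball of radius $h/4$ has $O(p^{h/4})$. For large $q$ we can therefore greedily mark $k\,v(G_0)$ vertices of $X$ at mutual distances at least $h/4$. Form $G$ from the disjoint union of $G_0$ and $X$ by joining each vertex of $G_0$ to $k$ marked vertices, using each marked vertex once.

The graph $X$ is $k$-connected and every other vertex of $G$ has $k$ neighbors in $X$, so $G$ is $k$-connected. Its chromatic number is at least $k$ and its maximum degree is at most $\Delta$. Also $v(G)\le q^3\le p^{3h/2}$ for large $q$.

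Let $F$ be a connected subgraph of $G$ with minimum degree at least two that is not contained in $G_0$. We claim that $e(F)\ge h/4$. Consider a component of the part of $F$ lying in $X$. It has an edge, because a vertex of $X$ has at most one neighbor in $G_0$. If it contains a cycle, it has at least $h$ edges. Otherwise it is a tree with at least two leaves. These leaves must be marked, so the path between them has at least $h/4$ edges. This proves the claim. Applied to cycles, it shows that $G$ has girth at least $k$ for large $q$.

Now let $D$ be an orientation of $G$, let $D_0$ be its restriction to $G_0$, and let $W$ be one of the hosts in (12). With $U=2W-1$, expanding over subsets of edges gives
$$2^{e(G)}t(D,W)=\sum_{F\subseteq E(D)}\mathbf E\prod_{u\to v\text{ in }F}U(X_u,X_v).$$
The terms with $F\subseteq E(D_0)$ sum to $2^{e(G_0)}t(D_0,W)$. A term vanishes if $F$ has a vertex of degree one, and in any case its modulus is at most $\epsilon^{|F|}$.

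Each remaining nonzero term consists of a subgraph of $G_0$ and a nonempty collection of connected subgraphs, each with at least $h/4$ edges. Therefore
$$\big|2^{e(G)}t(D,W)-2^{e(G_0)}t(D_0,W)\big|\le2^{e(G_0)}\big(\exp(R)-1\big),\tag{13}$$
where $R$ is the sum of $\epsilon^{e(F)}$ over connected subgraphs $F$ of $G$ with at least $h/4$ edges. A connected subgraph with $j$ edges is traced out by a walk of length $2j$, so there are at most $v(G)\Delta^{2j}$ of them. Hence
$$R\le p^{3h/2}\sum_{j\ge h/4}\Delta^{-8j}\le2\Delta^{-h/2}.$$
For large $q$ the right side of (13) is less than $\eta$, and (12) shows that $G$ is indefinite. $\Box$

We close with a positive result, which shows that the graphs of Theorems 1 and 2 do not act as forbidden subgraphs. A *$k$-tree* is built from $K_{k+1}$ by repeatedly adding a vertex adjacent to all vertices of an existing $k$-clique. The proof below combines the usual count of transitive subtournaments (compare [2]) with the standard entropy argument for gluing along a tree (see [9]).

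**Proposition 5.** *Every $k$-tree has a Sidorenko orientation.*

**Proof:** Color the $k$-tree properly with the colors $1,\dots,k+1$, and let $D$ direct each edge toward its end of larger color. Let $T$ be a tournament on $n$ vertices, with $n$ large, and let $c_j$ be the number of its transitive subtournaments of order $j$. Thus $c_0=1$ and $c_1=n$.

For a transitive subtournament $S$ of order $j-1$, let $d_S$ be the number of its common out-neighbors. Then $c_j=\sum_Sd_S$ and $c_{j+1}=\sum_S\binom{d_S}2$. The Cauchy–Schwarz inequality gives
$$\frac{c_{j+1}}{c_j}\ge\frac12\Big(\frac{c_j}{c_{j-1}}-1\Big),$$
and so $c_{j+1}/c_j\ge2^{-j}n-1$ for $0\le j\le k$.

Let $Y=(Y_1,\dots,Y_{k+1})$ be a uniformly random transitive subtournament of order $k+1$, listed from source to sink. Map the initial clique of $D$ to $Y$ according to the colors. When a vertex of color $i$ is added, choose its image from the conditional law of $Y_i$ given that the other coordinates equal the images of its $k$ neighbors. By induction, the image of every $(k+1)$-clique has the law of $Y$, so the result is a random homomorphism.

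Any $k$ coordinates of $Y$ have joint entropy at most $\log c_k$. Each new vertex therefore adds entropy at least $\log(c_{k+1}/c_k)$. Since $e(D)=\binom{k+1}2+k(v(D)-k-1)$, the number of homomorphisms is at least
$$c_{k+1}\Big(\frac{c_{k+1}}{c_k}\Big)^{v(D)-k-1}\ge(1-o(1))\,2^{-e(D)}n^{v(D)} .\qquad\Box$$

The graphs in Theorems 1 and 2 are outerplanar, so each is a spanning subgraph of a $2$-tree. Each therefore acquires a Sidorenko orientation once enough edges are added.

**Question:** Is there a bipartite graph with no Sidorenko orientation? Lemma 4 uses the fact that each bead is an odd cycle, so a bipartite example would need a different construction.

## References

[1] H. Chen, F. C. Clemen and J. A. Noel, On tournament anti-Sidorenko orientations of trees, arXiv:2605.14138.

[2] L. N. Coregliano and A. A. Razborov, On the density of transitive tournaments, *J. Graph Theory* **85** (2017), 12–21.

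[3] J. Fox, Z. Himwich, N. Mani and Y. Zhou, Variations on Sidorenko's conjecture in tournaments, arXiv:2402.08418.

[4] A. Grzesik, D. Il'kovič, B. Kielak and D. Král', Quasirandom-forcing orientations of cycles, *SIAM J. Discrete Math.* **37** (2023), 2689–2716.

[5] A. Grzesik, D. Král', L. M. Lovász and J. Volec, Cycles of a given length in tournaments, *J. Combin. Theory Ser. B* **158** (2023), 117–145.

[6] X. He, N. Mani, J. Nie, N. Tung and F. Wei, New Sidorenko-type inequalities in tournaments, arXiv:2512.11222.

[7] C. Jagger, P. Šťovíček and A. Thomason, Multiplicities of subgraphs, *Combinatorica* **16** (1996), 123–141.

[8] D. Král', M. Krnc, F. Kučerák, B. Lidický and J. Volec, Sidorenko property and forcing in regular tournaments, arXiv:2602.12551.

[9] J. Lee, On some graph densities in locally dense graphs, *Random Structures Algorithms* **58** (2021), 322–344.

[10] L. Lovász, Subgraph densities in signed graphons and the local Simonovits–Sidorenko conjecture, *Electron. J. Combin.* **18** (2011), P127.

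[11] A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, *Combinatorica* **8** (1988), 261–277.

[12] OpenAI, A counterexample to Sidorenko's conjecture, preprint (2026), github.com/openai/math.

[13] A. Sah, M. Sawhney and Y. Zhao, Paths of given length in tournaments, *Combin. Theory* **3** (2023), no. 2.

[14] A. Thomason, A disproof of a conjecture of Erdős in Ramsey theory, *J. London Math. Soc.* (2) **39** (1989), 246–255.

[15] M. E. Watkins, Connectivity of transitive graphs, *J. Combin. Theory* **8** (1970), 23–29.

[16] Y. Zhao and Y. Zhou, Impartial digraphs, *Combinatorica* **40** (2020), 875–896.
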